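\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\nF}[1]{\Vert #1\Vert_{\calF}}
\newcommand{\SEmp}{$\mathsf{S}$-\textit{Emp}}
\newcommand{\AEmp}{$\mathsf{A}$-\textit{Emp}}
\newcommand{\ASEmp}{$\mathsf{AS}$-\textit{Emp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

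\title{A Short Proof of the Convergence of\\ Adapted Smoothed Empirical Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou proved that \textit{smoothed empirical measures} (\SEmp) and \textit{adapted smoothed empirical measures} (\ASEmp) converge under the \textit{adapted Wasserstein distance} ($\AW$-distance), almost surely and with mean and deviation bounds. We give one short, self-contained proof of both theorems. By Kantorovich--Rubinstein duality, the $\AW$-error is controlled by the bandwidth plus a seminorm of a centered i.i.d.\ average. A variance computation and a martingale inequality then finish the proof.

The same argument gives stronger statements. The deviation bounds improve to $e^{-cNx^2}$, a hypothesis on conditional moments is removed, and in state dimension $d\geq 3$ a smaller bandwidth makes \SEmp{} converge at the rate $N^{-1/(dT)}$.
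\end{abstract}

\section{Introduction}
\label{sec:intro}

The $\AW$-distance compares laws of stochastic processes through couplings that respect the flow of information. It therefore controls the values of multistage optimization problems \cite{PP14}. The price is that empirical measures are in general inconsistent: the first step of a sampled path typically reveals all of its future. One remedy is to convolve the samples with a kernel (\SEmp, \cite{PP16}). Another is to round them to a grid, which gives \textit{adapted empirical measures} (\AEmp, \cite{BBBW22}). Hou \cite{Hou24} introduced \ASEmp, which round several noisy copies of each sample, and proved two main theorems, one for \SEmp{} and one for \ASEmp.

The proof of the first theorem in \cite{Hou24} has four parts: a bound on $\AW_1$ by a weighted total variation distance, estimates at fixed bandwidth, an analysis of the kernels of Gaussian convolutions, and a bi-causal truncation. The second theorem also needs a restricted convexity property of $\AW_1$, together with the moment and concentration theorems for \AEmp{} on unbounded spaces from \cite{AH24}.

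We prove both theorems by a single argument with two parts.
\begin{itemize}
\item A deterministic inequality (Theorem~\ref{thm:dom}) bounds $\AW_1$ by a displacement term plus a seminorm of a difference of measures. It replaces the total variation bound, the bandwidth analysis, the bi-causal truncation and the convexity lemma. The conditional laws of the estimators are never computed.
\item For both estimators, that difference is an average of i.i.d.\ centered random measures. We estimate its seminorm by elementary means (Section~\ref{sec:sampling}), without any result on \AEmp{} or on empirical Wasserstein rates.
\end{itemize}

\paragraph{Related Literature.}
Several steps of \cite{Hou24} have been revisited. The comparison with total variation, which goes back to Eckstein--Pammer \cite{EP24}, is made sharp in \cite{AHP25}. The bandwidth effect is bounded by a modulus of continuity in \cite[Theorem~26]{BLPW24}. Rates and limit laws at fixed bandwidth are obtained in \cite{LPW25,Wan26}. The work closest to our probabilistic estimates is that of Mirmominov--Wiesel \cite{MW25}, who treat \AEmp{} of mixing observations by multiscale bounds and martingale differences. Their mean bound passes through the conditional laws on each grid cell, and their consistency proof uses the smoothed total variation method of \cite{Hou24}.

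The tools we use are known. The stepwise coupling and the recursion in Theorem~\ref{thm:dom} follow Backhoff et al.\ \cite[Lemma~3.1]{BBBW22}, who also approximate measurable kernels by regular ones. We make this approximation in $L^1$, as in Stone's consistency theorem \cite{Sto77}; see \cite{DMP23} for a Wasserstein version. Duality with test functions that are Lipschitz in only one variable appears in the study of conditional Wasserstein distances \cite{CHSW24}. The dyadic decomposition in Lemma~\ref{lem:mean} is that of \cite{DSS13,FG15}, and its weighted Cauchy--Schwarz step is that of \cite{GGNP20} and \cite[Theorem~4.1]{Hou24}. Lemma~\ref{lem:dev} is Yurinskii's martingale argument \cite{Yur74} with sub-Gaussian increments; see also \cite{Kon14}. What is new, as far as we know, is the reduction of the whole problem to one seminorm in Theorem~\ref{thm:dom}.

\paragraph{Organization of the paper.}
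Section~\ref{sec:main} states the results. Section~\ref{sec:bounding} contains the deterministic inequality and Section~\ref{sec:sampling} the probabilistic estimates. Section~\ref{sec:proofs} combines them. Appendix~\ref{sec:appendix} proves a routine density lemma.

\paragraph{Notations.}
Fix $d,T\geq1$. For a path $x=(x_1,\dots,x_T)\in\R^{dT}$, put $x_{1:t}=(x_1,\dots,x_t)$ and $x_{<t}=x_{1:t-1}$. With $|\cdot|$ the Euclidean norm of $\R^d$, we use on each $\R^{dt}$ the norm and the weight
\[
\Vert x\Vert=\sum_{s\leq t}|x_s|,\qquad w(x)=1+\Vert x\Vert .
\]
We write $M_p(\mu)=\int\Vert x\Vert^p\,d\mu$ and $\calE_{\alpha,\gamma}(\mu)=\int e^{\gamma\Vert x\Vert^\alpha}d\mu$, and $\calP_1$ is the set of probability measures with $M_1<\infty$. For $\mu\in\calP_1(\R^{dT})$, the kernel $\mu_{x_{<t}}\in\calP_1(\R^d)$ is the conditional law of $x_t$ given $x_{<t}$. For $t=1$ it is the first marginal, and $\R^0=\{0\}$. We set $\calN_\sigma=\calN(0,\sigma^2\mathbf I_{dT})$. The samples $X^{(n)}\sim\mu$ and the noises $\varepsilon^{(n,m)}\sim\calN_1$, $n,m\in\N$, are all independent, and $\mu^N=\frac1N\sum_{n\leq N}\delta_{X^{(n)}}$. Finally, $\calD(d)=d+1$ for $d=1,2$ and $\calD(d)=d$ for $d\geq3$. Constants may change from line to line, and they depend on a moment only through an upper bound for it.

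\section{Main results}
\label{sec:main}

Let $\W_1$ be the first order Wasserstein distance on $\calP_1(\R^d)$.

\begin{definition}[Adapted Wasserstein distance]
A coupling $\pi$ of $\mu,\nu\in\calP_1(\R^{dT})$ is \textit{bi-causal} if, for each $t$, the conditional law of $(x_t,y_t)$ given $(x_{<t},y_{<t})$ is $\pi$-a.s.\ a coupling of $\mu_{x_{<t}}$ and $\nu_{y_{<t}}$. The distance $\AW_1(\mu,\nu)$ is the infimum of $\int\Vert x-y\Vert\,d\pi$ over such couplings.
\end{definition}

\begin{definition}[Lipschitz kernels]
As in \cite{AH24,Hou24}, $\mu$ has \textit{$L$-Lipschitz kernels} if, for each $t$, some version of $u\mapsto\mu_u$ is $L$-Lipschitz from $\R^{d(t-1)}$ to $(\calP_1(\R^d),\W_1)$.
\end{definition}

\subsection{Smoothed empirical measures}

The \SEmp{} with bandwidth $\sigma$ is $\mu^N*\calN_\sigma$.

\begin{theorem}
\label{thm:S}
Let $r=(dT+2)^{-1}$ and $\sigma_N=N^{-r}$. For every $\mu\in\calP_1(\R^{dT})$, we have $\AW_1(\mu,\mu^N*\calN_{\sigma_N})\to0$ almost surely. If $\mu$ is supported in a compact set $K$ and has $L$-Lipschitz kernels, then for all $N\in\N$ and $x>0$,
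\[
\E\big[\AW_1(\mu,\mu^N*\calN_{\sigma_N})\big]\leq CN^{-r},\qquad
\sP\big(\AW_1(\mu,\mu^N*\calN_{\sigma_N})\geq x+CN^{-r}\big)\leq e^{-cNx^2},
\]
where $c,C>0$ depend only on $d,T,L,K$.
\end{theorem}

This is \cite[Theorem~2.8]{Hou24}, except that the exponent there has $N^{1-r}$ in place of $N$.

\subsection{Adapted smoothed empirical measures}

\begin{definition}[Adapted smoothed empirical measures]
Given a grid size $\Delta>0$, let $G=\lceil1/\Delta\rceil$ and $\hat\varphi(x)=(\lfloor Gx\rfloor+\frac12)/G$, coordinatewise. For $M\in\N$ and deterministic shifts $\zeta^1,\dots,\zeta^M\in[0,\frac1{2G}]^{dT}$, the \ASEmp{} is
\[
\tilde\mu^{N,M}_{\sigma,\zeta}=\frac1{NM}\sum_{n=1}^N\sum_{m=1}^M\delta_{\hat\varphi(X^{(n)}+\sigma\varepsilon^{(n,m)})+\zeta^m}.
\]
\end{definition}

The map $\hat\varphi$ sends each grid cube to its center. Its values on cube boundaries do not matter, since the noisy samples have a density.

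\begin{theorem}
\label{thm:AS}
Let $\Delta_N=\sigma_N=N^{-1/(\calD(d)T)}$. Suppose that $\calE_{\alpha,\gamma}(\mu)<\infty$ for some $\alpha\geq2$ and $\gamma>0$, and that $\mu*\calN_s$ has $L$-Lipschitz kernels for every $s\in(0,1]$. Then for all $N,M\in\N$ and $x>0$,
\[
\E\big[\AW_1(\mu,\tilde\mu^{N,M}_{\sigma_N,\zeta})\big]\leq CN^{-\frac1{\calD(d)T}},\qquad
\sP\Big(\AW_1(\mu,\tilde\mu^{N,M}_{\sigma_N,\zeta})\geq x+CN^{-\frac1{\calD(d)T}}\Big)\leq e^{-cNx^2},
\]
where $c,C>0$ depend only on $d,T,L,\gamma,\calE_{\alpha,\gamma}(\mu)$. Moreover, $\AW_1(\mu,\tilde\mu^{N,M}_{\sigma_N,\zeta})\to0$ almost surely, even if $M$ varies with $N$.
\end{theorem}

This contains \cite[Theorem~2.14]{Hou24}. That theorem also assumes distinct shifts and uniformly bounded conditional exponential moments, and its deviation bound is $CMe^{-cNx^2}$.

\subsection{A common generalization}

Both theorems are special cases of the next one. Put
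\[
q=d(T-1)+\calD(d).
\]

\begin{theorem}
\label{thm:main}
Let $\mu\in\calP_1(\R^{dT})$ and $N^{-1/q}\leq h\leq1$. Let $\nu^N$ be either $\mu^N*\calN_h$, or $\tilde\mu^{N,M}_{h,\zeta}$ with grid size $h$.
\begin{enumerate}[label=(\roman*)]
\item If $h=h_N\to0$ and $M$ is fixed, then $\AW_1(\mu,\nu^N)\to0$ almost surely.
\end{enumerate}
Suppose now that $\mu$ has $L$-Lipschitz kernels, or that $\mu*\calN_s$ has $L$-Lipschitz kernels for every $s\in(0,1]$.
\begin{enumerate}[label=(\roman*),start=2]
\item If $M_p(\mu)<\infty$ for some $p>dT+2$, then $\E[\AW_1(\mu,\nu^N)]\leq Ch$, where $C$ depends only on $d,T,L,p,M_p(\mu)$.
\item If $\calE_{2,\gamma}(\mu)<\infty$ for some $\gamma>0$, then $\sP(\AW_1(\mu,\nu^N)\geq x+Ch)\leq e^{-cNx^2}$ for all $x>0$, where $c,C>0$ depend only on $d,T,L,\gamma,\calE_{2,\gamma}(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\geq3$ we have $q=dT$. With bandwidth $N^{-1/(dT)}$, \SEmp{} then attain the rate $N^{-1/(dT)}$ known for \AEmp{} \cite{BBBW22,AH24}. In these dimensions, this closes the gap discussed in \cite[Remark~2.9]{Hou24}.
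\end{remark}

\section{Bounding \texorpdfstring{$\AW_1$}{AW1} by a seminorm}
\label{sec:bounding}

From transport theory we use only the following textbook facts. The distance $\AW_1$ satisfies the triangle inequality \cite{PP14}. The space $(\calP_1(\R^d),\W_1)$ is separable, optimal couplings can be chosen measurably in their marginals, and
\begin{equation}
\label{eq:KR}
\W_1(\beta,\beta')=\sup_i\int\psi_i\,d(\beta-\beta');
\end{equation}
see \cite[Theorem~6.18, Corollary~5.22, Remark~6.5]{Vil09}. Here $(\psi_i)_{i\in\N}$ is a fixed sequence that is dense, for locally uniform convergence, in the $1$-Lipschitz functions vanishing at $0$.

\begin{definition}[Seminorm]
Let $\calF_t$ be the set of Borel functions $f\colon\R^{dt}\to\R$ with $|f|\leq w$ that are $1$-Lipschitz in the last variable $x_t$. For a signed measure $\rho$ on $\R^{dT}$ with $\int w\,d|\rho|<\infty$, set
\[
\nF{\rho}=\max_{1\leq t\leq T}\ \sup_{f\in\calF_t}\int f(x_{1:t})\,\rho(dx).
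\]
\end{definition}

This is a seminorm, and $\nF\rho\leq\int w\,d|\rho|$.

\begin{definition}[Perturbations]
An integrable random path $Y$ is a \textit{perturbation} of $X$ if $Y_t=\phi_t(X_t,\theta)$ for all $t$, where the maps $\phi_t$ are Borel and the random vector $\theta$ is independent of $X$. For $\mu,\nu\in\calP_1(\R^{dT})$, set
\[
\Gamma(\mu,\nu)=\inf\big\{\E\Vert X-Y\Vert+\nF{\nu-\Law(Y)}\ :\ X\sim\mu,\ Y\text{ a perturbation of }X\big\}.
\]
\end{definition}

\begin{theorem}[Domination]
\label{thm:dom}
Let $\mu,\nu,\nu^1,\nu^2,\ldots\in\calP_1(\R^{dT})$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ has $L$-Lipschitz kernels, then $\AW_1(\mu,\nu)\leq T(1+L)^T(1+M_1(\mu))\,\Gamma(\mu,\nu)$.
\item For arbitrary $\mu$, if $\Gamma(\mu,\nu^N)\to0$, then $\AW_1(\mu,\nu^N)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Build a bi-causal coupling $\pi$ of $\mu$ and $\nu$ by coupling $\mu_{x_{<t}}$ and $\nu_{y_{<t}}$ optimally for $\W_1$ at each step. Put $a_0=0$ and $a_t=\int\Vert x_{1:t}-y_{1:t}\Vert\,d\pi$, so that $\AW_1(\mu,\nu)\leq a_T$.

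Fix $t$ and any $\ell$-Lipschitz map $u\mapsto k_u$ from $\R^{d(t-1)}$ to $\calP_1(\R^d)$. Define
\[
R(\nu)=\int\W_1(\nu_{y_{<t}},k_{y_{<t}})\,\nu(dy),
\]
and $R(\mu)$ likewise. Passing through $k_{x_{<t}}$ and $k_{y_{<t}}$ in the triangle inequality gives
\begin{equation}
\label{eq:step}
a_t-a_{t-1}=\int\W_1(\mu_{x_{<t}},\nu_{y_{<t}})\,d\pi\leq R(\mu)+\ell a_{t-1}+R(\nu).
\end{equation}

The main point is that $R(\nu)$ is a supremum of linear functionals of $\nu$. Namely, $R(\nu)=\sup_f\int f(y_{1:t})\,d\nu$, where $f(u,v)$ ranges over the Borel functions that are $1$-Lipschitz in $v\in\R^d$ and satisfy $\int f(u,v)\,k_u(dv)=0$ for all $u$. The inequality ``$\geq$'' is clear. For ``$\leq$'', take $f(u,\cdot)=\psi_i-\int\psi_i\,dk_u$, where $i=i(u)$ is the first index in \eqref{eq:KR} that attains $\W_1(\nu_u,k_u)$ up to a given positive error.

Every such $f$ satisfies
\[
|f(u,v)|\leq\int|v-v'|\,k_u(dv')\leq|v|+M_1(k_0)+\ell\Vert u\Vert ,
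\]
so $f/C_k\in\calF_t$ with $C_k=1+\ell+M_1(k_0)$. Let $Y$ be a perturbation of $X\sim\mu$. Given $(X_{<t},\theta)$, the past $Y_{<t}$ is determined and $X_t$ has law $\mu_{X_{<t}}$. Hence
\begin{align*}
\E f(Y_{1:t})&\leq\E|X_t-Y_t|+\E f(Y_{<t},X_t)\\
&\leq\E|X_t-Y_t|+\E\,\W_1(\mu_{X_{<t}},k_{Y_{<t}})
\leq R(\mu)+(1+\ell)\,\E\Vert X-Y\Vert .
\end{align*}
Since $\int f\,d\nu\leq\E f(Y_{1:t})+C_k\nF{\nu-\Law(Y)}$, we get $R(\nu)\leq R(\mu)+C_k\Gamma(\mu,\nu)$. Thus \eqref{eq:step} yields
\begin{equation}
\label{eq:rec}
a_t\leq(1+\ell)\,a_{t-1}+2R(\mu)+C_k\,\Gamma(\mu,\nu).
\end{equation}

(i) Take $k_u=\mu_u$ and $\ell=L$, so that $R(\mu)=0$. Averaging $M_1(k_0)\leq M_1(\mu_{X_{<t}})+L\Vert X_{<t}\Vert$ gives $C_k\leq(1+L)(1+M_1(\mu))$. Now iterate \eqref{eq:rec}.

(ii) Let $a_t^N$ be the value of $a_t$ for $\nu=\nu^N$; it does not depend on $k$. If $a^N_{t-1}\to0$, then \eqref{eq:rec} gives $\limsup_Na_t^N\leq2R(\mu)$ for every Lipschitz map $k$. By density of Lipschitz maps in $L^1$ (Lemma~\ref{lem:dense}), $R(\mu)$ can be made arbitrarily small. So $a^N_t\to0$, and the claim follows by induction on $t$.
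\end{proof}

\section{Convergence under the seminorm}
\label{sec:sampling}

Let $\nu^N$ and $h\in[N^{-1/q},1]$ be as in Theorem~\ref{thm:main}, and let $G=\lceil1/h\rceil$. Then $\nu^N=\frac1N\sum_{n\leq N}\xi_n$ is an average of the i.i.d.\ random measures
\[
\xi_n=\delta_{X^{(n)}}*\calN_h\qquad\text{or}\qquad
\xi_n=\frac1M\sum_{m=1}^M\delta_{\hat\varphi(X^{(n)}+h\varepsilon^{(n,m)})+\zeta^m}.
\]
In the first case we set $M=1$. The mean $\bar\nu=\E\xi_1$ is the law of
\[
Y=X+h\varepsilon\qquad\text{or}\qquad Y=\hat\varphi(X+h\varepsilon)+\zeta^I,
\]
where $X\sim\mu$, $\varepsilon\sim\calN_1$ and the uniform index $I\in\{1,\dots,M\}$ are independent. In both cases $Y$ is a perturbation of $X$, and $\Vert X-Y\Vert\leq h(\Vert\varepsilon\Vert+T\sqrt d)$. Since $\E\Vert\varepsilon\Vert\leq T\sqrt d$,
\begin{equation}
\label{eq:Gamma}
\Gamma(\mu,\nu^N)\leq2T\sqrt d\,h+Z,\qquad\text{where } Z=\nF{\nu^N-\bar\nu}.
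\end{equation}
It remains to estimate $Z$.\footnote{$Z$ is measurable. All the measures involved have densities with respect to one measure $\Lambda$, either Lebesgue measure or counting measure on the shifted grids, and $\nF\cdot$ is continuous on the separable space $L^1(w\,d\Lambda)$.} A single summand satisfies
\begin{equation}
\label{eq:V}
\nF{\xi_n}\leq\int w\,d\xi_n\leq V_n:=1+T\sqrt d+\Vert X^{(n)}\Vert+\frac1M\sum_{m=1}^M\Vert\varepsilon^{(n,m)}\Vert .
\end{equation}

\begin{lemma}[Mean]
\label{lem:mean}
If $M_p(\mu)<\infty$ for some $p>dT+2$, then $\E Z\leq Ch$, where $C$ depends only on $d,T,p,M_p(\mu)$.
\end{lemma}

\begin{proof}
By the triangle inequality for $\nF\cdot$, applied to the average over $m$, we may assume $M=1$. Put $\rho=\nu^N-\bar\nu$ and $J=\lceil\log_2(1/h)\rceil$. Fix $t$, and round the $t$-th variable by $P_jx=(x_{<t},2^{-j}\lfloor2^jx_t\rfloor)$. For $f\in\calF_t$, write
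\[
f(x_{1:t})=f(P_0x)+\sum_{j=1}^J\big(f(P_jx)-f(P_{j-1}x)\big)+\big(f(x_{1:t})-f(P_Jx)\big).
\]
The first term is bounded by $w(P_0x)$. The $j$-th difference is a function of $P_jx$ bounded by $\sqrt d\,2^{-j}$, and the last term is bounded by $\sqrt d\,h$. Therefore
\begin{equation}
\label{eq:dyadic}
\sup_{f\in\calF_t}\int f\,d\rho\leq2\sqrt d\,h+\sqrt d\sum_{j=0}^J2^{-j}\int w\,d|(P_j)_\#\rho| .
\end{equation}

Fix $j$. Define a product measure $\lambda$ on $\R^{dt}$ as follows. In each of the last $d$ real coordinates, it gives mass $2^{-j}$ to every point of $2^{-j}\mathbb Z$. In each other coordinate, it is Lebesgue measure for \SEmp, and it gives mass $1/G$ to every shifted grid center for \ASEmp. Every half-open unit cube has $\lambda$-mass one, so $\int w^{2-p}\,d\lambda\leq C$.

Since $\xi_n$ is a Dirac mass or a product of one-dimensional Gaussians with densities at most $G$, the measure $(P_j)_\#\xi_n$ has a $\lambda$-density
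\[
g_n\leq H:=G^{d(t-1)}2^{jd}.
\]
The mean $\bar g=\E g_1$ is the density of $P_jY$, and $\mathrm{Var}(g_1)\leq H\bar g$ pointwise. By independence and the Cauchy--Schwarz inequality,
\[
\E\int w\,d|(P_j)_\#\rho|\leq\sqrt{\frac HN}\int w\sqrt{\bar g}\,d\lambda
\leq\sqrt{\frac HN}\Big(\int w^{2-p}\,d\lambda\Big)^{\frac12}\big(\E\,w(P_jY)^p\big)^{\frac12}\leq C\sqrt{\frac HN}.
\]

Insert this into \eqref{eq:dyadic} and sum over $t$. We have $G\leq2/h$. Also $\sum_{j=0}^{J}2^{j(d/2-1)}\leq Ch^{1-\calD(d)/2}$, because this sum is bounded for $d=1$, equals $J+1$ for $d=2$, and is comparable to its last term for $d\geq3$. Hence
\[
\E Z\leq Ch+CN^{-\frac12}h^{-\frac{d(T-1)}2}h^{1-\frac{\calD(d)}2}=Ch\big(1+(Nh^q)^{-\frac12}\big)\leq2Ch.\qedhere
\]
\end{proof}

\begin{lemma}[Deviation]
\label{lem:dev}
If $\calE_{2,\gamma}(\mu)<\infty$, then $\sP(Z\geq\E Z+x)\leq e^{-cNx^2}$ for all $x>0$, where $c>0$ depends only on $d,T,\gamma,\calE_{2,\gamma}(\mu)$.
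\end{lemma}

\begin{proof}
Let $\E_n$ denote conditional expectation given the first $n$ samples and their noises. Then $Z-\E Z=\sum_{n\leq N}D_n$ with $D_n=(\E_n-\E_{n-1})Z$. The variable $Z^{(n)}=\nF{\nu^N-\xi_n/N-\bar\nu}$ does not involve the $n$-th sample or its noises, so $D_n=(\E_n-\E_{n-1})(Z-Z^{(n)})$. By \eqref{eq:V}, $|Z-Z^{(n)}|\leq V_n/N$. Thus
\[
N|D_n|\leq V_n+\E V_n .
\]
By the triangle inequality for the sub-Gaussian norm $\inf\{b>0:\E e^{V^2/b^2}\leq2\}$, there is $b$, depending only on $d,T,\gamma,\calE_{2,\gamma}(\mu)$, such that $\E e^{(V_n+\E V_n)^2/b^2}\leq2$.

A centered variable $U$ with $\E e^{U^2}\leq2$ satisfies $\E e^{sU}\leq e^{s^2}$ for all $s\geq0$. For $s\leq1$, this follows from $e^y\leq y+e^{y^2}$ and Jensen's inequality. For $s\geq1$, it follows from $sU\leq s^2/4+U^2$. Applying it under $\E_{n-1}$ to $U=ND_n/b$, for $n=N,\dots,1$, gives $\E e^{sN(Z-\E Z)/b}\leq e^{Ns^2}$. Markov's inequality with $s=x/(2b)$ proves the claim with $c=1/(4b^2)$.
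\end{proof}

\begin{lemma}[Almost sure convergence]
\label{lem:as}
Let $\mu\in\calP_1(\R^{dT})$. If $h=h_N\to0$ and $M$ is fixed, then $Z\to0$ almost surely.
\end{lemma}

\begin{proof}
Fix $A>0$. Define $\xi_n'$ and $Z'$ from the bounded samples $X^{(n)}\mathbf 1_{\{\Vert X^{(n)}\Vert\leq A\}}$ and the same noises. Lemmas~\ref{lem:mean} and~\ref{lem:dev} and the Borel--Cantelli lemma give $Z'\to0$ almost surely. By \eqref{eq:V},
\[
\nF{\xi_n-\xi_n'}\leq B_n:=2V_n\mathbf 1_{\{\Vert X^{(n)}\Vert>A\}},\qquad\text{so}\qquad
Z\leq Z'+\frac1N\sum_{n=1}^NB_n+\E B_1 .
\]
The $B_n$ are i.i.d., integrable and do not depend on $N$. The strong law of large numbers gives $\limsup_NZ\leq2\E B_1$ almost surely. Let $A\to\infty$ along the integers.
\end{proof}

\section{Smoothed and adapted smoothed empirical measures}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:Gamma}, Lemma~\ref{lem:as} and Theorem~\ref{thm:dom}(ii). Parts (ii) and (iii) follow from Lemmas~\ref{lem:mean} and~\ref{lem:dev}, with $p=dT+3$ in (iii), once we know that
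\begin{equation}
\label{eq:final}
\AW_1(\mu,\nu^N)\leq T(1+L)^T(1+M_1(\mu))\big(2T\sqrt d\,h+Z\big).
\end{equation}
If $\mu$ has $L$-Lipschitz kernels, this is Theorem~\ref{thm:dom}(i) combined with \eqref{eq:Gamma}.

Suppose instead that the measures $\mu*\calN_s$ have $L$-Lipschitz kernels, and let $0<s<h$. Since $\calN_h=\calN_s*\calN_{\sqrt{h^2-s^2}}$, the measure $\bar\nu$ is also the law of a perturbation of a path with law $\mu*\calN_s$, with noise level $\sqrt{h^2-s^2}\leq h$. So \eqref{eq:Gamma}, and hence \eqref{eq:final}, holds with $\mu*\calN_s$ in place of $\mu$ and with the same $\nu^N$ and $Z$. Now let $s\to0$. Then $M_1(\mu*\calN_s)\to M_1(\mu)$. Moreover $\Gamma(\mu,\mu*\calN_s)\leq T\sqrt d\,s$, so $\AW_1(\mu,\mu*\calN_s)\to0$ by Theorem~\ref{thm:dom}(ii). The triangle inequality gives \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Since $q\leq dT+2$, Theorem~\ref{thm:main} applies with $h=\sigma_N$. If $\mu$ is supported in $K$, then $M_{dT+3}(\mu)$ and $\calE_{2,1}(\mu)$ are bounded in terms of $d,T,K$.
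\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Since $q\leq\calD(d)T$, Theorem~\ref{thm:main} applies with $h=\sigma_N$. We have $\calE_{2,\gamma}(\mu)\leq e^\gamma\calE_{\alpha,\gamma}(\mu)$, which also controls $M_{dT+3}(\mu)$. The deviation bound is uniform in $M$, so the Borel--Cantelli lemma gives almost sure convergence along any sequence $M=M_N$.
\end{proof}

\appendix
\section{Appendix}
\label{sec:appendix}

\begin{lemma}[Density of Lipschitz kernels]
\label{lem:dense}
Let $\mu\in\calP_1(\R^{dT})$ and $1\leq t\leq T$. The infimum of $\int\W_1(\mu_{x_{<t}},k_{x_{<t}})\,\mu(dx)$ over Lipschitz maps $k\colon\R^{d(t-1)}\to\calP_1(\R^d)$ is zero.
\end{lemma}

\begin{proof}
Let $\beta_1=\delta_0,\beta_2,\dots$ be dense in $\calP_1(\R^d)$. As $n\to\infty$, $\min_{i\leq n}\W_1(\mu_u,\beta_i)$ decreases to $0$ and is dominated by the integrable function $M_1(\mu_u)$. It therefore suffices to approximate a map that equals $\beta_i$ on $A_i$, for a finite Borel partition $A_1,\dots,A_n$ of $\R^{d(t-1)}$.

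Given $\eta>0$, choose compact sets $K_i\subseteq A_i$ with $\mu(x_{<t}\notin\bigcup_iK_i)\leq\eta$. For small $a>0$, the Lipschitz functions $\chi_i=(1-\operatorname{dist}(\cdot,K_i)/a)^+$ have disjoint supports. Put
\[
k_u=\sum_i\chi_i(u)\beta_i+\Big(1-\sum_i\chi_i(u)\Big)\delta_0 .
\]
This map is Lipschitz by \eqref{eq:KR} and equals $\beta_i$ on $K_i$. Its integrated error is at most $2\eta\max_{i\leq n}M_1(\beta_i)$.
\end{proof}

\end{document}
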